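\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}

\begin{document}

\title[The one-sided $C_p$ problem]
{The one-sided Coifman--Fefferman inequality with the sharp class of weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the inequality
$$
\|Tf\|_{L^p(w)}\le C\|M^+f\|_{L^p(w)}\quad(1<p<\infty)
$$
for one-sided Calder\'on--Zygmund operators on the line. Riveros and de la Torre proved it
for $w\in C_q^+$, $q>p$. We show that the condition $w\in C_p^+$ is sufficient, and that it is necessary for every
non-degenerate~$T$. This settles the one-sided form of Muckenhoupt's $C_p$ problem.
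The same condition characterizes the one-sided Fefferman--Stein inequality.
\end{abstract}

\maketitle

\section{Introduction}
Let $f$ be locally integrable on $\R$, and let $f_I$ denote its mean over an interval $I$.
The one-sided maximal and sharp functions are
$$
M^+f(x)=\sup_{h>0}|f|_{(x,x+h)},\qquad
f^{\#}_+(x)=\sup_{h>0}\frac1h\int_x^{x+h}\big(f-f_{(x+h,x+2h)}\big)^+.
$$

A one-sided Calder\'on--Zygmund operator is an $L^2$-bounded linear operator $T$ such that
$Tf(x)=\int\cK(x,y)f(y)dy$ off the support of $f$, where $\cK(x,y)=0$ for $y<x$, $|\cK(x,y)|\le C_T/|x-y|$, and
$$
|\cK(x,y)-\cK(x',y)|+|\cK(y,x)-\cK(y,x')|\le\omega\Big(\frac{|x-x'|}{|x-y|}\Big)\frac1{|x-y|}
$$
for $|x-x'|\le|x-y|/2$. Here $\omega$ is increasing and concave, $\omega(0)=0$, and $\int_0^1\omega(t)\frac{dt}t<\infty$. Put
$$
T^*f(x)=\sup_{z>x}\Big|\int_z^\infty\cK(x,y)f(y)dy\Big|.
$$
Adapting a definition from \cite{H}, we call $T$ non-degenerate if there is $\kappa>0$ such that for all $x\in\R$ and $r>0$
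some $y>x+r$ satisfies $|\cK(x,y)|\ge\kappa/r$. An example is the Weyl integral of imaginary order, whose kernel is a multiple of
$(y-x)^{-1+i}\chi_{\{y>x\}}$.

Fix $1<p<\infty$. We ask for which weights $w$ (non-negative locally integrable functions) one has the Coifman--Fefferman inequality
\begin{equation}\label{cf}
\|Tf\|_{L^p(w)}+\|T^*f\|_{L^p(w)}\le C\|M^+f\|_{L^p(w)}
\end{equation}
and the Fefferman--Stein inequality
\begin{equation}\label{fs}
\|M^+f\|_{L^p(w)}\le C\|f^{\#}_+\|_{L^p(w)}\quad(f\ge0).
\end{equation}
From now on $f$ is bounded and compactly supported.

In the two-sided theory, Muckenhoupt \cite{M} found a necessary condition for the Hilbert transform, called $C_p$, and conjectured that it is sufficient.
Sawyer \cite{S} proved that $C_q$ with $q>p$ suffices, and Yabuta \cite{Y} obtained the corresponding results for the sharp function.
The conjecture was proved very recently by Lerner and Ombrosi \cite{LO}.

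Inequalities (\ref{cf}) and (\ref{fs}) were first obtained for $w\in A_\infty^+$, in \cite{AFM} and \cite{MT} respectively.
Riveros and de la Torre \cite{RT} introduced the class $C_p^+$. It consists of the weights for which there are $C,\delta>0$ such that
\begin{equation}\label{cp}
w(E)\le C\Big(\frac{|E|}{c-b}\Big)^\delta\int_\R(M^+\chi_{(a,c)})^pw
\end{equation}
whenever $a<b<c$, $c-b<b-a$ and $E\subset(a,b)$. They proved the Coifman--Fefferman inequality for one-sided singular integrals when
$w\in C_q^+$ for some $q>p$. Lorente, Mart\'in-Reyes and Rivera-R\'ios \cite{LMR} proved (\ref{fs}) under the same hypothesis.

To our knowledge, the case $q=p$ has been open since \cite{RT}, and the weights for (\ref{cf}) and (\ref{fs}) have not been characterized.
The two-sided theorem does not answer this question. For instance, $w(x)=e^x$ belongs to $C_p^+$, while the two-sided maximal
function $Mf$ is in $L^p(w)$ only if $f=0$. Our result is the following.

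\begin{theorem}\label{mr}
Let $1<p<\infty$ and let $w$ be a weight. The following are equivalent.
\begin{enumerate}
\item[(i)] $w\in C_p^+$.
\item[(ii)] Inequality (\ref{cf}) holds for every one-sided Calder\'on--Zygmund operator.
\item[(iii)] $\|Tf\|_{L^{p,\infty}(w)}\le C\|M^+f\|_{L^p(w)}$ for some non-degenerate one-sided Calder\'on--Zygmund operator $T$.
\item[(iv)] Inequality (\ref{fs}) holds.
\end{enumerate}
\end{theorem}

The class $C_p^+$ is strictly larger than $\cup_{q>p}C_q^+$; see Remark \ref{ex}.

The method comes from Lerner's paper \cite{L1} on the sharp John--Nirenberg inequality. There the Riesz sunrise lemma is iterated,
and the exact averages it provides are turned into a pointwise estimate. Here the iteration gives a tree of intervals and a pointwise estimate
of $T^*f$ by $BMO$ functions attached to them (Theorem \ref{main}). The size of the function attached to $I$ is controlled by the
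proportion $\theta_I$ of the mass of $|f|$ that is lost in passing from $I$ to its largest grandchild. These losses telescope, and this replaces the
assumption $q>p$. A second use of the sunrise lemma, for the weight and in the opposite direction, gives a weighted bound whose non-local part is linear in
$\theta_I$ (Lemma \ref{key}).

Several other ingredients are classical. The use of Marcinkiewicz sums in this problem is due to Sawyer \cite{S}. Lemma \ref{self} is a one-sided variant of
a self-improvement result in \cite{M,S}, proved by a Gehring-type argument. The logarithmic test function is that of \cite{S,Y}, and the good-$\la$
step in the proof of (\ref{fs}) follows \cite{MT}. For a recent sparse approach to one-sided operators and $A_p$-type weights, see \cite{L2}.
No result of \cite{L2} or \cite{LO} is used below.

\section{Proof of Theorem \ref{mr}}
We write $A\lesssim B$ if $A\le CB$ with $C$ independent of $f$ and of the intervals and sets involved. For $I=(a,b)$ put
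$$
I^-=(a-|I|,a),\qquad \widetilde I=(a-|I|,b).
$$
Note that $M^+\chi_I(x)=|I|/\max(|I|,b-x)$ for $x<b$, and $M^+\chi_I(x)=0$ for $x\ge b$.

Let $\|h\|_*=\sup_I|h-h_I|_I$. The John--Nirenberg inequality \cite{JN} states that
$|\{x\in I:|h-h_I|>s\}|\le C|I|e^{-cs/\|h\|_*}$. We also use three standard facts about $T$: the operator $T^*$ is bounded on $L^q$ for $1<q<\infty$;
$|Tf|\le T^*f+C|f|$ a.e.; and $\|T^*f\|_*\lesssim\|f\|_\infty$. (For the last one, given an interval $Q$, use the $L^2$ bound for
$f\chi_{5Q}$ and the smoothness of $\cK$ for the rest.)

The sunrise lemma of F. Riesz \cite{R} is needed in the following form.

\begin{lemma}\label{riesz}
Let $-\infty\le\alpha<\beta\le\infty$, $0\le g\in L^1(\alpha,\beta)$ and $\la>0$. Let $O$ be the set of $y\in(\alpha,\beta)$ such that
$g_{(x,y)}>\la$ for some $x\in(\alpha,y)$. Then $O$ is open, and $g\le\la$ a.e. outside $O$. Every component $(c,d)$ of $O$ is bounded, and
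\begin{enumerate}
\item[(a)] $g_{(x,c)}\le\la$ for $\alpha<x<c$;
\item[(b)] $g_{(c,y)}\ge\la$ for $c<y\le d$;
\item[(c)] if $d<\beta$, then $g_{(x,d)}\le\la$ for $\alpha<x<d$, and hence $g_{(c,d)}=\la$.
\end{enumerate}
\end{lemma}

A function $h\ge0$ on $\R$ will be called \emph{adapted} to $I=(a,b)$ if $\|h\|_*\le1$ and $h=0$ on $(b,\infty)$.

\begin{lemma}\label{marc}
Let $\Phi\ge0$ be a Lipschitz function on $[0,1]$ with $\int_0^1\Phi(t)t^{-2}dt<\infty$. Let $K_j$ be pairwise disjoint subintervals of $I$, and let
$m=\sum_j\Phi(M^+\chi_{K_j})$. Then $cm$ is adapted to $I$ for some $c=c(\Phi)>0$, and $\int_\R m^q\lesssim\sum_j|K_j|$ for every $q\ge1$.
\end{lemma}

\begin{proof}
Since $\Phi(0)=0$, the function $m$ vanishes to the right of $I$. Also,
$$
\int_\R\Phi(M^+\chi_K)=|K|\Big(\Phi(1)+\int_0^1\Phi(t)t^{-2}dt\Big),
$$
which gives the case $q=1$.

Fix an interval $Q$, with concentric triple $3Q$. The terms with $K_j\subset3Q$ have total integral $\lesssim|Q|$.
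At most two $K_j$ contain an endpoint of $3Q$, and their terms are bounded. The terms with $K_j$ to the left of $3Q$ vanish on $Q$.
The remaining terms have a sum whose Lipschitz constant on $Q$ is $\lesssim\int_{|Q|}^\infty s^{-2}ds=1/|Q|$. Hence $\|m\|_*\lesssim1$.

Now apply Lemma \ref{riesz} to $m$ on $\R$ with $\la=1$. Outside $O$ we have $m^q\le m$ a.e. On a component $J$ of $O$ we have $m_J=1$, so
$\int_Jm^q\lesssim|J|=\int_Jm$ by the John--Nirenberg inequality.
\end{proof}

Given $f$, let $d\mu=|f|dx$ and $\Omega_k=\{M^+f>2^k\}$, $k\in\mathbb Z$. Let $\cT_k$ be the family of components of $\Omega_k$, and let
$\cT=\cup_k\cT_k$. For $I=(a,b)\in\cT_k$ put $\la_I=2^k$. By the reflected form of Lemma \ref{riesz},
\begin{equation}\label{exact}
\mu(I)=\la_I|I|,\qquad \mu((x,b))\ge\la_I(b-x)\quad(x\in I).
\end{equation}
It follows that
\begin{equation}\label{ext}
\widetilde I\subset\Omega_{k-1}\quad(I\in\cT_k).
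\end{equation}
Summing a geometric series, we also get
\begin{equation}\label{geom}
\sum_{I\in\cT}\la_I^s\chi_I\lesssim(M^+f)^s\quad(s>0).
\end{equation}

The members of $\cT_{k+1}$ and $\cT_{k+2}$ contained in $I\in\cT_k$ are its children and grandchildren.
Let $H_I$ be a grandchild of $I$ of maximal length, with $H_I=\emptyset$ if there is none, and set
$$
\theta_I=\mu(I\setminus H_I)/\mu(I).
$$
A child or grandchild of $I$ is called \emph{light} if it is disjoint from $H_I$. At most one child and one grandchild are not light.
By (\ref{exact}), the light children have total length at most $\theta_I|I|$, and so do the light grandchildren.

If $K$ runs over all grandchildren of $I$, then
$$
\sum_K\mu(K)^p\le\mu(H_I)^{p-1}\mu(I)=(1-\theta_I)^{p-1}\mu(I)^p.
$$
Therefore $\min(1,p-1)\theta_I\mu(I)^p\le\mu(I)^p-\sum_K\mu(K)^p$. Summing over the even and the odd generations separately, we obtain
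\begin{equation}\label{tel}
\sum_{I\in\cT,\,I\subset J}\theta_I\mu(I)^p\lesssim\mu(J)^p\quad(J\in\cT).
\end{equation}

The next theorem involves no weight.

\begin{theorem}\label{main}
Let $T$ be a one-sided Calder\'on--Zygmund operator. For every $I\in\cT$ there are functions $g_I,h_I$ adapted to $I$, with
$\int_\R g_I\le\theta_I|I|$ and $\int_\R h_I^{2p}\le\theta_I|I|$, such that
\begin{equation}\label{pG}
G:=\sum_{I\in\cT}\theta_I\la_I^p(M^+\chi_I)^p\lesssim(M^+f)^p+\sum_{I\in\cT}\la_I^pg_I\chi_I
\end{equation}
and
\begin{equation}\label{pT}
(T^*f)^p\lesssim(M^+f)^p+\sum_{I\in\cT}\la_I^ph_I^{2p}\chi_I.
\end{equation}
\end{theorem}

\begin{proof}
Write $K=(a_K,b_K)$ for $K\in\cT$. By (\ref{ext}),
\begin{equation}\label{sep}
a_K-x\ge|K|\quad\text{if the parent of $K$ is contained in }(x,\infty).
\end{equation}

We start with (\ref{pG}). Fix $x$. The intervals containing $x$ contribute $\lesssim M^+f(x)^p$ to $G(x)$, by (\ref{geom}).
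Those to the left of $x$ contribute nothing. If $J\in\cT$ lies in $(x,\infty)$, then by (\ref{ext}) some ancestor of $J$ contains $x$.
Let $I$ be the smallest one. Then either $J$ is a child of $I$, or $J$ is contained in a grandchild $K$ of $I$ to which (\ref{sep}) applies.
For such a $K$, (\ref{exact}) and (\ref{tel}) give
$$
\sum_{J\subset K}\theta_J\la_J^pM^+\chi_J(x)^p=\sum_{J\subset K}\frac{\theta_J\mu(J)^p}{(b_J-x)^p}
\lesssim\frac{\mu(K)^p}{(a_K-x)^p}\lesssim\la_I^pM^+\chi_K(x)^p.
$$
Hence
$$
G\lesssim(M^+f)^p+\sum_{I\in\cT}\la_I^p\chi_I\sum_K(M^+\chi_K)^p,
$$
where $K$ runs over the children and grandchildren of $I$. Those that are not light add at most $2$ to the inner sum, and they are covered by (\ref{geom}).
Let $g_I$ be a small fixed multiple of the sum over the light ones. Lemma \ref{marc} with $\Phi(t)=t^p$, applied to each of the two generations,
shows that $g_I$ has the stated properties.

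We turn to (\ref{pT}). For $I\in\cT_k$ write
\begin{equation}\label{cz}
f\chi_I=v_I+f\chi_{H_I}+\sum_K(f-f_K)\chi_K,
\end{equation}
where $K$ now runs over the light grandchildren of $I$. Thus $v_I=f$ on $I\setminus\Omega_{k+2}$, $v_I=f_K$ on each $K$, and $v_I=0$ elsewhere.
We have $\|v_I\|_\infty\le4\la_I$ and $\|v_I\|_1\le\theta_I\la_I|I|$. The function $\Phi(t)=t\omega(t)$ is Lipschitz, because $\omega$ is concave. Set
$$
h_I=c\Big(\la_I^{-1}T^*v_I+\sum_K\Phi(M^+\chi_K)\Big).
$$
By Lemma \ref{marc} and the properties of $T^*$, if $c$ is small, then $h_I$ is adapted to $I$ and $\int h_I^{2p}\le\theta_I|I|$.

Fix $x$ with $M^+f(x)>0$ (otherwise $T^*f(x)=0$). Let $b_k$ be the right endpoint of the component of $\Omega_k$ containing $x$, and let $b_k=x$ if
$x\notin\Omega_k$. Since $M^+f(b_k)\le2^k$ and $f$ has compact support, $\mu((b_k,\infty))\to0$ as $k\to-\infty$. Therefore
$$
T^*f(x)\le\sum_{k:\,x\in\Omega_k}T^*(f\chi_{(b_{k+1},b_k)})(x).
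$$

Let $x\in I\in\cT_k$. The $k$-th term is the supremum of $|\int_z^\infty\cK(x,y)f(y)\chi_I(y)dy|$ over $z>x$ with $z\ge b_{k+1}$.
Since $b_{k+1}\notin\Omega_{k+1}$, (\ref{sep}) applies to every grandchild of $I$ that meets $(z,\infty)$. Now insert (\ref{cz}).
The function $v_I$ contributes at most $T^*v_I(x)$. By the size condition and (\ref{sep}), the interval $H_I$ contributes $\lesssim\la_I$,
and so does the light grandchild containing $z$, if there is one. For a light grandchild $K\subset(z,\infty)$, we subtract from $\cK(x,y)$ its value at the center of $K$ and get
$$
\Big|\int_K\cK(x,y)(f(y)-f_K)dy\Big|\lesssim\omega\Big(\frac{|K|}{b_K-x}\Big)\frac{\mu(K)}{b_K-x}=4\la_I\Phi(M^+\chi_K(x)).
$$
So the $k$-th term is $\lesssim\la_I(1+h_I(x))$, and hence $T^*f\lesssim M^+f+\sum_I\la_Ih_I\chi_I$. Finally, by (\ref{geom}),
$$
\sum_I\la_Ih_I\chi_I\lesssim(M^+f)^{1/2}\sup_I\la_I^{1/2}h_I\chi_I\le M^+f+\sup_I\la_Ih_I^2\chi_I.
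$$
Raising this to the power $p$ gives (\ref{pT}).
\end{proof}

We now bring in the weight. Put
$$
\tau(I)=\int_\R(M^+\chi_I)^pw.
$$
If $\tau(I)=\infty$ for one interval, then this is so for all of them. In that case (i)--(iv) hold trivially, since for $f\ne0$ the functions on the right-hand
sides are at least $c/|x|$ near $-\infty$. So we assume that $\tau$ is finite. Then $M^+f\in L^p(w)$.

Consider the following condition, in which $\varphi$ is increasing on $(0,\infty)$ and $\varphi(0+)=0$:
\begin{equation}\label{phi}
w(E)\le\varphi(|E|/|I|)\tau(I)\quad\text{for all $I$ and all }E\subset I^-.
\end{equation}
If $w\in C_p^+$, then (\ref{phi}) holds with $\varphi(t)=Ct^\delta$. Indeed, for $I=(a,b)$ it suffices to apply (\ref{cp}) to the points $a-2|I|<a<b$.

\begin{lemma}\label{tail}
{\rm(1)} Let $I=(a,b)$ and $a-2|I|\le\alpha\le a-|I|$. Let $J\subset(\alpha,b)$ be an interval with right endpoint $d\ge\alpha+|I|$.
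If $z\in[\alpha,d]$ and $w_{(x,z)}\le\la$ for all $x\in(\alpha,z)$, then
$$
\tau(J)\le w((z,d))+c(p)\big(\la+\tau(I)/|I|\big)|J|.
$$

{\rm(2)} Assume (\ref{phi}). Let $K=(c,d)$, and suppose that $\tau((x,d))\le\Lambda(d-x)$ for all $x\in[c,d)$. Then for $E\subset K$ and $n\in\mathbb N$,
$$
w(E)\le\big(n\varphi(n|E|/|K|)+1/n\big)\Lambda|K|.
$$
If $\varphi(t)=Ct^\delta$, then $w(E)\lesssim(|E|/|K|)^{\delta/(2+\delta)}\Lambda|K|$.
\end{lemma}

\begin{proof}
(1) The part of $\tau(J)$ coming from $(z,d)$ is at most $w((z,d))$. On $(\alpha,z)$ the function $M^+\chi_J$ is non-decreasing, so its upper level sets there are
intervals ending at $z$. Thus this part is at most $\la\int(M^+\chi_J)^p=\frac p{p-1}\la|J|$. For $y<\alpha$ we have $b-y\le3(d-y)$, and so
$M^+\chi_J(y)\le3\frac{|J|}{|I|}M^+\chi_I(y)$. Since $|J|\le3|I|$, the last part is at most $3^{2p-1}\tau(I)|J|/|I|$.

(2) Divide $K$ into equal intervals $J_1,\dots,J_n$, from left to right. For $j<n$ apply (\ref{phi}) to $E\cap J_j\subset J_{j+1}^-$, and use
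$\tau(J_{j+1})\le\tau(K)\le\Lambda|K|$. For the last interval, $w(J_n)\le\tau(J_n)\le\Lambda|K|/n$. The final assertion follows with
$n=\lceil(|K|/|E|)^{\delta/(2+\delta)}\rceil$.
\end{proof}

\begin{lemma}\label{self}
If (\ref{phi}) holds, then $w\in C_p^+$.
\end{lemma}

\begin{proof}
Fix $I=(a,b)$ with $\tau(I)>0$, and let $\alpha=a-2|I|$. Then $w((\alpha,b))\le3^p\tau(I)$. Let $A>3^p$, and put $\la_j=A^j\tau(I)/|I|$ for $j\ge1$.
Apply Lemma \ref{riesz} to $w$ on $(\alpha,b)$ at the level $\la_j$, and let $U_j$ be the union of the components that meet $I^-$.
Then $U_{j+1}\subset U_j$, and $w\le\la_j$ a.e. on $I^-\setminus U_j$.

Let $K=(c,d)$ be a component of $U_j$. By (b), $|K|<|I|$, and so $\alpha+|I|<d<b$. By (c) and Lemma \ref{tail}(1) with $z=d$,
$$
w(K)=\la_j|K|,\qquad\tau((x,d))\le2c(p)\la_j(d-x)\quad(c\le x<d).
$$
Also $|U_{j+1}\cap K|\le w(K)/\la_{j+1}=|K|/A$. By Lemma \ref{tail}(2),
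$$
w(U_{j+1}\cap K)\le2c(p)\big(n\varphi(n/A)+1/n\big)w(K)\le w(K)/2,
$$
if first $n$ and then $A$ are chosen large. Hence for $E\subset I^-$ and $j\ge1$,
$$
w(E)\le\la_j|E|+w(U_j)\le\big(A^j|E|/|I|+3^p2^{1-j}\big)\tau(I).
$$
Choosing $j$ with $(2A)^{-j}<|E|/|I|\le(2A)^{1-j}$, we get (\ref{phi}) with $\varphi(t)=Ct^\delta$, where $\delta=\log2/\log(2A)$.

To deduce (\ref{cp}), let $a<b<c$, $\ell=c-b$, and $J_n=(b-n\ell,c-n\ell)$ for $0\le n<(b-a)/\ell$. These intervals lie in $(a,c)$, and the $J_n^-$ cover
$(a,b)$ up to a finite set. The sum $\sum_n(M^+\chi_{J_n})^p$ is $\lesssim1$, vanishes for $x\ge c$, and is at most $((c-a)/(a-x))^p$ for $x<a$.
Therefore $\sum_n\tau(J_n)\lesssim\tau((a,c))$. It remains to add the estimates for the sets $E\cap J_n^-$.
\end{proof}

The main weighted estimate is the following.

\begin{lemma}\label{key}
Let $w\in C_p^+$, $q\ge1$ and $0<\eta<1$. There is a constant $C_\eta$, depending only on $w,p,q,\eta$, with the following property.
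If $\mathcal F$ is a family of pairwise disjoint intervals and $h_I$ is adapted to $I$ for each $I\in\mathcal F$, then
$$
\sum_{I\in\mathcal F}\int_Ih_I^qw\le C_\eta\,w\Big(\bigcup_{I\in\mathcal F}\widetilde I\Big)+\eta\sum_{I\in\mathcal F}\frac{\tau(I)}{|I|}\int_Ih_I^q.
$$
\end{lemma}

\begin{proof}
In this proof the implicit constants may depend on $\eta$. We may assume that $\mathcal F$ is finite and that $\tau(I)>0$ for all $I\in\mathcal F$.
Fix $I=(a,b)\in\mathcal F$ and write $h=h_I$. Apply Lemma \ref{riesz} to $w$ on $\widetilde I$ at the level $\la=2^{-q}\eta\,\tau(I)/|I|$.
We claim that for every component $K=(c,d)$ of $O$ that meets $I$,
\begin{equation}\label{claim}
\int_{K\cap I}h^qw\le Cw(K)+2^q\la\int_{K\cap I}h^q.
\end{equation}

Suppose first that $d<b$, and put $K'=K\cap I$. By (c) and Lemma \ref{tail}(1) with $z=d$, we have $\tau((x,d))\lesssim\la(d-x)$ for $c\le x<d$.
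Lemma \ref{tail}(2) on $K'$ and the John--Nirenberg inequality give
$$
\int_{K'}|h-h_{K'}|^qw\lesssim\la|K'|\le w(K).
$$
By (c) again, $(h_{K'})^qw(K')\le\la\int_{K'}h^q$. These two estimates imply (\ref{claim}).

Suppose now that $d=b$. By (a), (b) and Lemma \ref{tail}(1) with $z=c$,
$$
\tau(K)\lesssim w(K)+\la|K|\le2w(K).
$$
For $n\ge0$ put $r_n=2^{-n}|K|$, $W_n=(b-r_n,b-r_{n+1})$ and $V_n=(b-r_n,b-r_{n+2})$.
The function $h$ vanishes on half of $(b-r_n,b+r_n)$, so its mean over this interval is at most $2$.
The John--Nirenberg inequality and (\ref{cp}) then give $\int_{W_n}h^qw\lesssim\tau(V_n)$.
Further, $M^+\chi_{V_n}(x)$ vanishes unless $b-x>r_n/4$, and in that case it is at most $r_n/(b-x)$.
Hence $\sum_n(M^+\chi_{V_n})^p\lesssim(M^+\chi_K)^p$. Thus $\int_Kh^qw\lesssim\tau(K)\lesssim w(K)$, and (\ref{claim}) follows again.

If $a$ belongs to a component $(c,d)$ of $O$, put $S_I=(c,a)$. Otherwise put $S_I=\emptyset$. Since $w\le\la$ a.e. on $I\setminus O$, summing (\ref{claim}) yields
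$$
\int_Ih^qw\le C\big(w(I)+w(S_I)\big)+\eta\frac{\tau(I)}{|I|}\int_Ih^q.
$$

The intervals $S_I$ may overlap, and it remains to show that $\sum_Iw(S_I)\lesssim w(\cup_I\widetilde I)$.
If $S_I=(c,a)$ is non-empty, let $J_I=(a,2a-c)$. Then $J_I\subset I$ and $J_I^-=S_I$. By (a), (b) and Lemma \ref{tail}(1) with $z=c$,
\begin{equation}\label{reg}
\tau(J_I)\lesssim w(S_I)+w(I).
\end{equation}
Let $N_I$ be the sum of $\chi_{S_{I'}}$ over all $I'\in\mathcal F$ with $|S_{I'}|\le|S_I|$. If such an $S_{I'}$ meets $S_I$, then
$J_{I'}\subset(c,c+3|S_I|)$. The intervals $J_{I'}$ are disjoint, so $\int_{S_I}N_I\le3|S_I|$. Hence the set $B_I=\{x\in S_I:N_I(x)>L\}$
has measure at most $3|J_I|/L$. By (\ref{phi}) and (\ref{reg}), we can fix $L$ so large that $w(B_I)\le(w(S_I)+w(I))/2$ for all $I$. Then
$$
w(S_I)\le2w(S_I\setminus B_I)+w(I).
$$
Each point belongs to at most $L$ of the sets $S_I\setminus B_I$, as one sees by taking among them the one with the longest $S_I$.
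Therefore $\sum_Iw(S_I)\le(2L+1)w(\cup_I\widetilde I)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mr}]
Since non-degenerate operators exist, (ii) implies (iii). We show first that each of (iii) and (iv) implies (\ref{phi}), and hence (i) by Lemma \ref{self}.

For a bounded set $E$ and $0<t\le1$, let $L_{E,t}=\log^+(M\chi_E/t)$, where $M$ is the usual uncentered maximal operator.
The theorem of Coifman and Rochberg \cite{CR} that $\|\log Mg\|_*\le C$, together with the weak type $(1,1)$ of $M$, gives
\begin{equation}\label{log}
\|L_{E,t}\|_*\lesssim1,\qquad\int_\R L_{E,t}\le2|E|/t,\qquad L_{E,t}=\log(1/t)\ \text{ a.e. on }E.
\end{equation}

Assume (iv). Let $I=(a,b)$, $E\subset I^-$, and $f=L_{E,t}$ with $t=|E|/|I|$. Then $f$ is supported in $[a-2|I|,b]$ and $\int f\le2|I|$.
Since $f^{\#}_+\le\min(2\|f\|_*,M^+f)$, we get $f^{\#}_+\lesssim M^+\chi_I$. Thus $\log^p(1/t)w(E)\lesssim\tau(I)$.
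Together with the trivial bound $w(E)\le2^p\tau(I)$, this gives (\ref{phi}).

Assume (iii). There is $\sigma\in(0,1/2)$, depending only on $T$, with the following property: for all $x<d$ there is $y\in(x,(x+d)/2]$ such that
\begin{equation}\label{nd}
\Big|\int_F\cK(x,z)dz\Big|\ge\frac{\kappa|F|}{d-x}\quad\text{whenever }F\subset\{z:|z-y|\le2\sigma(d-x)\}.
\end{equation}
Indeed, use non-degeneracy with $r=\kappa(d-x)/(2C_T)$. By the size condition, the resulting $y$ satisfies $r<y-x\le(d-x)/2$, and so
$|\cK(x,y)|\ge\kappa/(y-x)\ge2\kappa/(d-x)$. If $\sigma$ is small, smoothness gives $|\cK(x,z)-\cK(x,y)|\le|\cK(x,y)|/2$ for $z\in F$.

By outer regularity, it suffices to prove (\ref{phi}) when $E\subset I^-$ is a finite union of open intervals. Let $\ga=\sigma/2$, and let $N$ be the largest integer
with $|E|\le\ga^N|I|$. We may assume that $N\ge2$. Let $O_j$ be the set given by Lemma \ref{riesz} for $\chi_E$ on $\R$ at the level $\ga^j$. Then
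$$
E\subset O_1\subset\dots\subset O_N\subset\widetilde I.
$$
Let $2\le j\le N$, and let $K=(c,d)$ be a component of $O_j$. We have
\begin{equation}\label{dens}
|O_{j-1}\cap(s,d)|\le\ga(d-s)\quad(c\le s<d).
\end{equation}
Indeed, if $s\notin O_{j-1}$, then by (c) the left-hand side equals $\ga^{1-j}|E\cap(s,d)|\le\ga(d-s)$. If $s$ lies in a component $(c',d')$ of $O_{j-1}$,
use this bound at $c'$ and subtract $s-c'$.

Partition $K$ into consecutive intervals of the form $W=(s,s+\sigma(d-s)]$, starting from $s=c$, and put $F_W=W\setminus O_{j-1}$.
By (\ref{dens}), $|F_W|\ge|W|/2$. Given $x\in E\cap K$, take $y$ from (\ref{nd}) and select the $W$ that contains $y$. Then
$\sigma(d-x)/2\le|W|\le2\sigma(d-x)$, and therefore
$$
\Big|\int_{F_W}\cK(x,z)dz\Big|\ge\kappa\sigma/4.
$$
As $j$, $K$ and $x$ vary, only finitely many $W$ are selected. This is because $O_j$ has finitely many components and, by (\ref{dens}),
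$E\cap K$ is at a positive distance from $d$. The sets $F_W$ are pairwise disjoint subsets of $\widetilde I\setminus E$.

Let $f=\sum_W\pm\chi_{F_W}$, where the sum is over the selected $W$ and the signs are independent and symmetric. Then $M^+f\le2M^+\chi_I$.
For a.e. $x\in E$, the number $Tf(x)$ is a Rademacher sum with at least $N-1$ coefficients of modulus at least $\kappa\sigma/4$.
By the Paley--Zygmund inequality, $|Tf(x)|\ge c\sqrt N$ with probability at least $1/12$. Averaging (iii) over the signs, we obtain
$w(E)\lesssim N^{-p/2}\tau(I)$. This proves (\ref{phi}).

We pass to sufficiency. Let $w\in C_p^+$. After a translation and a dilation, which do not change the constants in (\ref{cp}) or those of $T$,
we may assume that $f$ is supported in $[0,1]$. Put
$$
X=\int_\R Gw=\sum_{I\in\cT}\theta_I\la_I^p\tau(I),\qquad Y=\int_\R(M^+f)^pw.
$$

Let us check that $X<\infty$. By (\ref{exact}), every $I\in\cT$ has its right endpoint in $(0,1]$. So $G=0$ on $(1,\infty)$, and by (\ref{tel}),
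$G(x)\lesssim\|f\|_1^p|x|^{-p}$ for $x<-1$. On $(-1,1)$ we have
$$
G\le\sum_{2^k<\|f\|_\infty}2^{kp}(1+m_k),\qquad m_k=\sum_{I\in\cT_k,\,I\subset(0,1)}(M^+\chi_I)^p.
$$
By Lemma \ref{marc}, and Lemma \ref{key} for the single interval $(-1,1)$, the integrals $\int_{-1}^1m_kw$ are bounded uniformly in $k$. Hence $X<\infty$.

Suppose that $q\ge1$ and that, for each $I\in\cT$, the function $u_I$ is adapted to $I$ and satisfies $\int u_I^q\le\theta_I|I|$.
Apply Lemma \ref{key} to each family $\cT_k$. Using (\ref{ext}) and $\sum_k2^{kp}w(\Omega_{k-1})\lesssim Y$, we get
$$
\sum_{I\in\cT}\la_I^p\int_Iu_I^qw\le C'_\eta Y+\eta X.
$$
Take $q=1$ and $u_I=g_I$. Then (\ref{pG}) gives $X\le C(Y+C'_\eta Y+\eta X)$, with $C$ independent of $\eta$.
Choosing $\eta$ small, we conclude that $X\lesssim Y$. Consequently, for every family $\{u_I\}$ as above,
\begin{equation}\label{fin}
\sum_{I\in\cT}\la_I^p\int_Iu_I^qw\lesssim Y.
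\end{equation}
With $q=2p$ and $u_I=h_I$, (\ref{fin}) and (\ref{pT}) give $\int(T^*f)^pw\lesssim Y$. Since $|Tf|\lesssim T^*f+M^+f$ a.e., this proves (ii).

It remains to prove (iv). Let $f\ge0$ and $0<\ga<1/4$. For $I=(a,b)\in\cT_k$ set
$$
E_I=\{x\in I\cap\Omega_{k+1}:f^{\#}_+(x)\le\ga2^k\}.
$$
Let $x\in E_I$ and $D=\Omega_{k+1}\cap(x,b)$. We have $f_{(b,2b-x)}\le M^+f(b)\le2^k$, and $\mu(D)\ge2^{k+1}|D|$ by (\ref{exact}). Hence
$$
2^k|D|\le\mu(D)/2\le\int_x^b(f-2^k)^+\le\ga2^k(b-x).
$$
Since $(x,b)\setminus D\subset I\setminus H_I$, this and (\ref{exact}) give $\theta_I|I|\ge(1-2\ga)(b-x)\ge(b-x)/2$. Thus
$$
|E_I\cap(x,b)|\le\ga(b-x)\le2\ga\theta_I|I|\quad(x\in E_I).
$$
It follows that $|E_I|\le2\ga\theta_I|I|$. Passing to the infimum of $E_I\cap(x,b)$, we see that the first inequality holds for all $x<b$.
Therefore $M\chi_{E_I}\le\ga$ on $(b,\infty)$.

By (\ref{log}), there is an absolute constant $c>0$ such that $u_I=cL_{E_I,\ga}$ is adapted to $I$ and $\int u_I\le\theta_I|I|$.
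So (\ref{fin}) with $q=1$ gives
$$
\sum_{I\in\cT}\la_I^pw(E_I)\le\frac{CY}{\log(1/\ga)},
$$
with $C$ independent of $\ga$. The set $\Omega_{k+1}$ is covered by $\{f^{\#}_+>\ga2^k\}$ and the sets $E_I$, $I\in\cT_k$. Hence
$$
Y\le4^p\sum_k2^{kp}w(\Omega_{k+1})\le\frac C{\ga^p}\int_\R(f^{\#}_+)^pw+\frac{CY}{\log(1/\ga)}.
$$
Since $Y<\infty$, a small $\ga$ gives (\ref{fs}).
\end{proof}

\begin{remark}\label{ex}
The following weight, modelled on the two-sided example of Kahanp\"a\"a and Mejlbro \cite{KM} (see also \cite{CLRT}), is in $C_p^+$ but in no $C_q^+$ with $q>p$.
For $k\ge1$ let $\ell_k=2^{-k}$ and $P_k=(4k+1,4k+1+\ell_k)$. Put $w=\ell_k^{p-1}\chi_{P_k}$ on $(4k,4k+2)$, and $w=1$ elsewhere.

For every $I=(a,b)$ we have $\tau(I)\gtrsim\min(|I|,|I|^p)$. If $x\in I^-$ and $w(x)>0$, then $x$ lies in an interval of some length $\ell\le1$ on which
$w=\ell^{p-1}$. If $\ell\le|I|$, the preceding bound gives $w(x)\lesssim\tau(I)/|I|$. If $\ell>|I|$, the same follows from
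$w(x)|I|\le w((a-2|I|,b))\le3^p\tau(I)$. So (\ref{phi}) holds with $\varphi(t)=Ct$, and $w\in C_p^+$.

Now let $q>p$, and let $I$ be the interval of length $\ell_k^{p/q}$ that starts at the right endpoint of $P_k$. Then $P_k\subset I^-$ and $|P_k|/|I|\to0$ as $k\to\infty$,
while $\int(M^+\chi_I)^qw\lesssim\ell_k^p=w(P_k)$ for large $k$. Hence $w\notin C_q^+$.
\end{remark}

\end{document}
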